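\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\average}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Skin friction estimates for channel flows]
{A short proof of the skin friction estimates for pressure-driven channel flows}
\author{Claude}
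\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the estimates of Ramos, Rosa and Temam for the
skin friction coefficient $C_f$ of a stationary statistical solution in a
channel driven by a uniform pressure gradient. The Reynolds equations are
tested with one piecewise quadratic profile, and the Reynolds stress is
bounded by an integration by parts along the wall and the Cauchy--Schwarz
inequality. This yields a single inequality covering low and high Reynolds
numbers. It also improves the constants: we obtain
$12/\Rey\leq C_f\leq 0.336\,(1+4\sqrt5/\Rey)^2$, with equality on the left
for $\Rey\leq4\sqrt5$. Estimates for the mean rate of energy dissipation
follow.
\end{abstract}

\maketitle

\section{Introduction}

The drag of a turbulent flow cannot at present be computed from the
Navier--Stokes equations, but it can be bounded using only the balance of
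energy and the balance of mean momentum. This approach goes back to Howard
\cite{howard} and Busse \cite{busse}. Doering and Constantin
\cite{dc94,cd95} developed the background flow method for the same purpose.
For a channel driven by a pressure gradient, they bounded the skin friction
coefficient $C_f$ at high Reynolds numbers, with leading constant $0.597$.

Ramos, Rosa and Temam \cite{rrt} extended this bound to arbitrary stationary
statistical solutions, lowered the constant, and added a bound from below.
Their main result is that
\[
  \frac{10.88}{\Rey}\leq C_f\leq\frac{13.5}{\Rey}
  \qquad\text{and}\qquad
  \frac{10.88}{\Rey}\leq C_f\leq 0.484+O\left(\frac1\Rey\right)
\]
for low and high Reynolds numbers, respectively; the exact statement is
Corollary \ref{cor:rrt} below. Their lower bound rests on an estimate for the
weak attractor. Their upper bound uses a variational principle with a
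spectral constraint, an eigenvalue problem in the boundary layer, an
inequality from \cite{dc94} for the gradient of a divergence-free field, and
a constrained optimization in two parameters, carried out in two regimes.

The proof given here needs none of these steps. It shows that
\[
  \frac{12}{\Rey}\leq C_f\leq
  \frac{3}{4\sqrt5}\left(1+\frac{4\sqrt5}{\Rey}\right)^2,
  \qquad \frac{3}{4\sqrt5}<0.336,
\]
and that $C_f=12/\Rey$ when $\Rey\leq4\sqrt5$. Both upper estimates come from
one inequality. If $G$ is the nondimensional pressure gradient, and $M$ and
$N$ are the parts of the dissipation due to the mean profile and to the
fluctuations, then
\begin{equation}\label{eq:intro}
  G^3\leq 12M\left(G+\frac{N}{4\sqrt5}\right).
\end{equation}
This is an equality for the plane Poiseuille flow.

The closest earlier argument, and the simplest one we know of, is the direct
method of Seis \cite{seis}, which originates in \cite{ottoseis}. There the
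momentum balance is averaged over a layer whose thickness depends on the
dissipation of the flow, and we follow that plan. Chernyshenko
\cite{chernyshenko} allowed a weight in the average and showed that each
weight corresponds to a background flow. The argument of \cite{seis} is aimed
at scaling laws, and it loses in the constants: for Couette flow its
prefactor is about $0.157$ (see \cite[Section 3.3]{chernyshenko}), against
$0.088$ in \cite{dc94}. Two other ideas are borrowed. The splitting of the
dissipation into $M$ and $N$ is that of Howard and Busse. The use of
incompressibility to control the Reynolds stress by derivatives tangent to
the wall is due to Temam and Wang \cite{temamwang} and Wang \cite{wang}.

What we add is the explicit form of that control in Lemma \ref{lem:stress},
together with a weight and a thickness for which the computation closes
exactly, giving \eqref{eq:intro}. The constants of \cite{rrt} are then
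surpassed with no sharp functional inequality and no optimization. We do not
aim at the smallest prefactor. Asymptotic and numerical treatments of the full
variational problems for shear flows give much smaller ones
\cite{busse,plastingkerswell}.

Sections \ref{sec:setting} to \ref{sec:numbers} fix the setting and derive
the two balances from the definition of a stationary statistical solution.
Section \ref{sec:friction} contains the proof. Section \ref{sec:other} treats
the energy dissipation rate and corrects a constant printed in \cite{rrt}.
Section \ref{sec:poiseuille} compares the results with the laminar flow.

\section{Mathematical setting}\label{sec:setting}

Let $\Omega=(0,L_x)\times(0,L_y)\times(0,h)$, with coordinates
$\bx=(x,y,z)$, and let $\nu,P>0$. The velocity $\bu=(u_1,u_2,u_3)$ and the
pressure $p$ are periodic in $x$ and $y$, the velocity vanishes on the walls
$z=0$ and $z=h$, and
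\[
  \partial_t\bu-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p
  =\bbf_P:=\frac{P}{L_x}\be_1,\qquad \nabla\cdot\bu=0 .
\]
Let $V$ be the space of divergence-free $H^1$ fields with these boundary
conditions, and let $H$ be its closure in $L^2(\Omega)^3$. We write
$(\cdot,\cdot)$ and $|\cdot|_0$ for the inner product and norm of $H$, and
$\|\bu\|^2=\int_\Omega|\nabla\bu|^2\rd\bx$, with $\|\bu\|=\infty$ if
$\bu\notin V$. In weak form the equations read $\bu_t=\bF(\bu)$, where, for
$\bu,\bg\in V$,
\begin{equation}\label{eq:F}
  (\bF(\bu),\bg)=(\bbf_P,\bg)-\nu\int_\Omega\nabla\bu:\nabla\bg\rd\bx
  +\int_\Omega\bu\cdot(\bu\cdot\nabla)\bg\rd\bx .
\end{equation}
A bar denotes the average in $x$ and $y$, so that $\overline f$ is a function
of $z$.

\section{Statistical solutions and the mean momentum balance}

We use the notion of solution of \cite{fmrt} and \cite[Definition 3.2]{rrt}.

\begin{definition}\label{def:sss}
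A stationary statistical solution is a Borel probability measure $\mu$ on
$H$, with averages denoted by $\average{\cdot}$, such that
\begin{enumerate}
\item $\average{\|\bu\|^2}<\infty$;
\item $\average{(\bF(\bu),\Psi'(\bu))}=0$ for every test functional $\Psi$;
\item $\nu\|\bu\|^2-(\bbf_P,\bu)$ has nonpositive integral over each set
$\{e_1\leq|\bu|_0^2/2<e_2\}$, $0\leq e_1<e_2\leq\infty$.
\end{enumerate}
\end{definition}

All we need to know about test functionals is that they include
$\psi((\bu,\bg))$ for $\psi\in C_c^1(\RR)$ and $\bg\in V$. Condition (3) is
used only with $e_1=0$ and $e_2=\infty$. The following is the part of the
Reynolds equations that we use.

\begin{proposition}\label{prop:reynolds}
Let $\varphi$ be a Lipschitz function on $[0,h]$ vanishing at both ends.
Every stationary statistical solution satisfies
\begin{equation}\label{eq:reynolds}
  \frac{P}{L_x}\int_0^h\varphi\rd z
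  =\average{\int_0^h\varphi'\,
    \bigl(\nu\,\overline{u_1}\,'-\overline{u_1u_3}\bigr)\rd z}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bg=\varphi(z)\be_1\in V$. By \eqref{eq:F}, the claim is that
$\average{(\bF(\bu),\bg)}=0$. Take $\psi\in C_c^1(\RR)$ with $\psi'(0)=1$.
Condition (2) for $\Psi(\bu)=n\psi((\bu,\bg)/n)$ gives
$\average{\psi'((\bu,\bg)/n)\,(\bF(\bu),\bg)}=0$. Since $\nabla\bg$ is bounded,
the Poincar\'e inequality gives $|(\bF(\bu),\bg)|\leq C(1+\|\bu\|^2)$. By (1)
and dominated convergence, we may let $n\to\infty$.
\end{proof}

\section{Characteristic quantities and nondimensional form}\label{sec:numbers}

The mean longitudinal velocity and the mean energy dissipation rate are
\[
  U=\frac1h\average{\int_0^h\overline{u_1}\rd z},\qquad
  \epsilon=\frac{\nu}{L_xL_yh}\average{\|\bu\|^2}.
\]
By incompressibility, the flux through a section $x=\text{const}$ does not
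depend on $x$, so $U$ is also the mean flux per unit area, as in \cite{rrt}.
Condition (3) gives $\epsilon\leq PU/L_x$. We set
\[
  \Rey=\frac{Uh}{\nu},\qquad G=\frac{Ph^3}{\nu^2L_x},\qquad
  C_f=\frac{Ph}{L_xU^2}=\frac{G}{\Rey^2}.
\]
It will be seen below that $U>0$.

In the proofs we measure length in units of $h$ and time in units of
$h^2/\nu$. Thus $h=\nu=1$, $U=\Rey$ and $P/L_x=G$. For $\bu\in V$, define the
fluctuation $\bv=\bu-\overline{u_1}(z)\be_1\in V$, and let
\[
  M=\average{\int_0^1(\overline{u_1}\,')^2\rd z},\qquad
  N=\average{\int_0^1\overline{|\nabla\bv|^2}\rd z}.
\]
Since $\overline{v_1}=0$, the cross term in $\|\bu\|^2$ vanishes, and the
energy inequality becomes
\begin{equation}\label{eq:energy}
  M+N=\epsilon\leq G\,\Rey .
\end{equation}

\section{Estimates on the mean velocity and on the skin friction}
\label{sec:friction}

We first compare the flux with the laminar one. For time averages this
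comparison is classical; see \cite{marusic,seis}.

\begin{proposition}\label{prop:laminar}
Every stationary statistical solution satisfies $\Rey\leq G/12$.
\end{proposition}

\begin{proof}
An integration by parts gives
$\Rey=\langle\int_0^1(\frac12-z)\,\overline{u_1}\,'\rd z\rangle$. By the
Cauchy--Schwarz inequality and \eqref{eq:energy},
\begin{equation}\label{eq:chain}
  12\,\Rey^2\leq M\leq M+N\leq G\,\Rey .\qedhere
\end{equation}
\end{proof}

For the opposite direction we need a bound on the Reynolds stress near a
wall. Throughout, $R_0=4\sqrt5$.

\begin{lemma}\label{lem:stress}
For $\bu\in V$ and $0<\delta\leq1$,
\[
  \left|\int_0^\delta(\delta-z)\,\overline{u_1u_3}\rd z\right|
  \leq\frac{\delta^3}{3R_0}\int_0^\delta\overline{|\nabla\bv|^2}\rd z .
\]
\end{lemma}

\begin{proof}
Write $\bv_\parallel=(v_1,v_2)$ and $\nabla_\parallel=(\partial_x,\partial_y)$.
Since $\bv$ is divergence-free and vanishes at $z=0$,
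\[
  u_3=v_3=-\nabla_\parallel\cdot\Phi,\qquad
  \Phi(z)=\int_0^z\bv_\parallel(s)\rd s
  =\int_0^z(z-s)\,\partial_z\bv_\parallel(s)\rd s .
\]
For almost every $z$, both $u_1$ and $\Phi$ are periodic $H^1$ functions of
$(x,y)$. Integrating by parts in these variables, and using
$\nabla_\parallel u_1=\nabla_\parallel v_1$, we get
$\overline{u_1u_3}=\overline{\nabla_\parallel v_1\cdot\Phi}$. Hence
\[
  |\overline{u_1u_3}(z)|\leq\int_0^z(z-s)\,\alpha(z)\beta(s)\rd s,\qquad
  \alpha^2=\overline{|\nabla_\parallel v_1|^2},\quad
  \beta^2=\overline{|\partial_z\bv_\parallel|^2}.
\]
Multiply by $\delta-z$, integrate, and apply the Cauchy--Schwarz inequality
on the triangle $0<s<z<\delta$. Since
\[
  \int_0^\delta\!\!\int_0^z(\delta-z)^2(z-s)^2\rd s\rd z=\frac{\delta^6}{180},
\]
the quantity to be estimated is at most
\[
  \frac{\delta^3}{\sqrt{180}}\,\|\alpha\|_{L^2(0,\delta)}\|\beta\|_{L^2(0,\delta)}
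  \leq\frac{\delta^3}{12\sqrt5}\int_0^\delta(\alpha^2+\beta^2)\rd z .
\]
Finally, $\alpha^2+\beta^2\leq\overline{|\nabla\bv|^2}$, because $\alpha$ and
$\beta$ involve different entries of $\nabla\bv$.
\end{proof}

The same bound holds at the wall $z=1$, as one sees by applying the lemma to
$(u_1,u_2,-u_3)(x,y,1-z)$.

\begin{proposition}\label{prop:key}
Every stationary statistical solution satisfies
\begin{equation}\label{eq:key}
  G^3\leq12M\left(G+\frac{N}{R_0}\right).
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
  \delta=\frac{G}{2(G+N/R_0)}\in\left(0,\tfrac12\right],
\]
and define $\varphi$ by $\varphi(0)=0$ and
$\varphi'(z)=(\delta-z)_+-(\delta-(1-z))_+$. Then $\varphi(1)=0$, and
\[
  \int_0^1\varphi\rd z=\int_0^1\left(\tfrac12-z\right)\varphi'\rd z
  =\frac{\delta^2}{2}-\frac{\delta^3}{3},\qquad
  \int_0^1(\varphi')^2\rd z=\frac{2\delta^3}{3}.
\]
In \eqref{eq:reynolds}, bound the viscous term by the Cauchy--Schwarz
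inequality, and the stress term by Lemma \ref{lem:stress} in each of the two
disjoint wall layers. This gives
\[
  \frac{G\delta^2}{2}\leq\left(\frac{2\delta^3M}{3}\right)^{1/2}
  +\frac{\delta^3}{3}\left(G+\frac{N}{R_0}\right).
\]
By the choice of $\delta$, the last term equals $G\delta^2/6$. Subtracting it
and squaring, we obtain $G^2\delta\leq6M$, which is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:main}
For every stationary statistical solution, $U>0$ and
\begin{equation}\label{eq:main}
  \frac{12}{\Rey}\leq C_f\leq\frac3R\left(1+\frac{R}{\Rey}\right)^2
  \qquad\text{for all } 0<R\leq R_0=4\sqrt5 .
\end{equation}
Moreover, $C_f=12/\Rey$ if $\Rey\leq R_0$, and in particular if
$G\leq12R_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} we have $M>0$, so $\Rey>0$ by \eqref{eq:energy}. The lower
bound is Proposition \ref{prop:laminar}. From \eqref{eq:key}, the inequality
$4ab\leq(a+b)^2$, and \eqref{eq:energy},
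\begin{equation}\label{eq:amgm}
  G^3\leq\frac{12}{R}M(N+RG)\leq\frac3R(\epsilon+RG)^2
  \leq\frac3R\,G^2(\Rey+R)^2 .
\end{equation}
Dividing by $G^2\Rey^2$ gives the upper bound.

If $\Rey\leq R_0$, then $M/R_0\leq G$ by \eqref{eq:energy}. Thus
\eqref{eq:key} gives $G^3\leq12G(M+N)\leq12G^2\Rey$, that is,
$C_f\leq12/\Rey$. By Proposition \ref{prop:laminar}, $G\leq12R_0$ implies
$\Rey\leq R_0$.
\end{proof}

This contains Theorem 6.1, Corollary 6.2 and Theorem 6.4 of \cite{rrt}, which
we restate in the original variables.

\begin{corollary}[Ramos, Rosa and Temam]\label{cor:rrt}
Let $P_*=27\sqrt2\,\pi^2\nu^2L_x/(4h^3)$. Every stationary statistical
solution satisfies
\[
  U\leq\frac{\sqrt3\,h^2P}{6\pi\nu L_x},\qquad
  C_f\geq\frac{2\pi\sqrt3}{\Rey}.
\]
If $P\leq P_*$, then
\[
  U\geq\frac{2h^2P}{27\nu L_x},\qquad C_f\leq\frac{27}{2\,\Rey}.
\]
If $P\geq P_*$, then
\[
  U\geq\frac{2^{5/4}\pi}{3^{3/2}}\left(\frac{hP}{L_x}\right)^{1/2}
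     -\frac{\sqrt2\,\pi^2}{2}\frac{\nu}{h},\qquad
  C_f\leq\frac{27\sqrt2}{8\pi^2}
     \left(1+\frac{\sqrt2\,\pi^2}{2\,\Rey}\right)^2 .
\]
\end{corollary}

\begin{proof}
In each pair, the bound on $U$ is the bound on $C_f=G/\Rey^2$ solved for
$\Rey$. The first pair holds because $2\pi\sqrt3<12$. If $P\leq P_*$, then
$G<95<12R_0$, so $C_f=12/\Rey$, which gives the second pair. For the third,
take $R=\sqrt2\,\pi^2/2<7<R_0$ in \eqref{eq:main}, and note that
$3/R<27/(8R)=27\sqrt2/(8\pi^2)$.
\end{proof}

\section{Estimates on the energy dissipation rate}\label{sec:other}

The same inequalities bound $\epsilon$ from both sides.

\begin{theorem}\label{thm:eps}
For every stationary statistical solution and every $0<R\leq R_0$,
\[
  G\left(\sqrt{\frac{RG}{3}}-R\right)\leq\frac{h^4\epsilon}{\nu^3}
  \leq\frac{G^2}{12},\qquad
  \epsilon\leq\frac3R\left(1+\frac R\Rey\right)^2\frac{U^3}{h}.
\]
If $G\leq12R_0$, then $h^4\epsilon/\nu^3=G^2/12$.
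\end{theorem}

\begin{proof}
The lower bound is contained in \eqref{eq:amgm}. The upper bounds follow from
$\epsilon\leq PU/L_x=C_fU^3/h$, together with Proposition \ref{prop:laminar}
and \eqref{eq:main}. If $G\leq12R_0$, then $\Rey=G/12$, so every term in
\eqref{eq:chain} equals $G^2/12$.
\end{proof}

\begin{remark}
In the introduction and in Proposition 7.5 of \cite{rrt}, the leading
coefficient of $U^3/h$ is printed as $3/(2^{5/2}\pi^2)\approx0.054$. It is
derived there by squaring the last lower bound for $U$ in Corollary
\ref{cor:rrt}. That computation in fact gives
$27/(2^{5/2}\pi^2)\approx0.484$, the same constant as for $C_f$. The value
$0.054$ is therefore not established in \cite{rrt}, and we do not prove it.
Theorem \ref{thm:eps} with $R=R_0$ lowers the corrected value $0.484$ to
$0.336$.
\end{remark}

\section{Comparison with the plane Poiseuille flow}\label{sec:poiseuille}

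In nondimensional form, the plane Poiseuille flow is
$\bu=\frac G2z(1-z)\be_1$. It is a steady solution, so the Dirac measure at
it is a stationary statistical solution, and
\[
  \Rey=\frac{G}{12},\qquad M=\frac{G^2}{12},\qquad N=0,\qquad
  C_f=\frac{12}{\Rey}.
\]
Hence \eqref{eq:key} and the lower bound in \eqref{eq:main} are attained for
every value of the pressure gradient. In this case the proof of Proposition
\ref{prop:key} selects $\delta=1/2$, and $G\varphi$ is the Poiseuille profile
itself. When $N>0$, the test profile consists of two parabolic wall layers
joined by a flat core, and the layers become thinner as $N/G$ grows.

\end{document}
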